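\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exm}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Sym}{\mathrm{Sym}_n(\mathbb{R})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\begin{document}

\title[Completeness and Tiling for Dirichlet-Selberg Domains]{Completeness and Tiling for Exact Dirichlet-Selberg Domains in $SL(n,\mathbb{R})/SO(n)$}
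\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that gluing the facets of an exact Dirichlet-Selberg domain in $SL(n,\R)/SO(n)$ always yields a complete space. No assumption is made on $n$, the volume, the number of facets or the ridge cycles. This settles a conjecture of Kapovich, which Du had established for finite-volume domains with $n=3$. We then show that, for $n\geq 3$ and a generic center, the tiling condition is also a consequence of exactness, except possibly along ridges that are entire planes. In particular, every exact finitely-sided domain of finite volume with a generic center is the Dirichlet-Selberg domain of a lattice. Examples show that neither the genericity nor the exception can be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the hypotheses of Poincar\'e's Fundamental Polyhedron Theorem for polyhedra that come from a Dirichlet construction. We ask which of these hypotheses the construction already guarantees.

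\subsection{Poincar\'e's Algorithm}
Given finitely many isometries of hyperbolic space, one can try to certify that they generate a discrete group as follows \cite{Ri,EP}. Choose a center, and form the Dirichlet domain of the set of words of length at most $l$. Poincar\'e's theorem applies to this polyhedron when three conditions hold:
\begin{enumerate}
\item \textbf{Exactness}: the words defining the facets match the facets in pairs.
\item \textbf{Tiling}: the dihedral angles along each ridge cycle add up to a submultiple of $2\pi$.
\item \textbf{Completeness}: the space obtained by gluing the paired facets is complete.
\end{enumerate}
One increases $l$ until these conditions hold and the pairings generate the given group. In hyperbolic space, the third condition follows from the first two, because cycles of ideal vertices preserve Busemann functions \cite{Ka23}. The second does not follow from the first, as an irrational rotation of $\mathbf{H}^2$ shows.

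\subsection{The Symmetric Space \texorpdfstring{$SL(n,\R)/SO(n)$}{SL(n,R)/SO(n)}}
Kapovich \cite{Ka23} proposed a version of the algorithm for $SL(n,\R)$, based on a construction of Selberg \cite{Se}, and Du developed it in \cite{Du1,Du2}. It takes place in
\[
\X_n=\{Y\in\Sym\mid Y>0,\ \det Y=1\},\qquad \langle A,B\rangle_Y=\tr(Y^{-1}AY^{-1}B).
\]
We write $d$ for the Riemannian distance. The group $G=PSL(n,\R)$ acts faithfully and properly, by orientation-preserving isometries, through $g.Y=gYg^\T$. This differs from the convention of \cite{Du2} by a transposition. A \textbf{plane} is a non-empty intersection of $\X_n$ with a linear subspace of $\Sym$. We call a subset of $G$ \textbf{discrete} if it meets every compact set in a finite set.

\begin{defn}
The \textbf{Selberg invariant} is $\s(X,Y)=\tr(X^{-1}Y)$. For $X\in\X_n$ and a discrete subset $\Gamma_0\subset G$, the \textbf{Dirichlet-Selberg domain} is
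\[
DS(X,\Gamma_0)=\{Y\in\X_n\mid \s(X,Y)\leq \s(g.X,Y)\text{ for all }g\in\Gamma_0\}.
\]
Its facets lie in the \textbf{bisectors} $\Bis(X,g.X)=\{Y\mid \s(X,Y)=\s(g.X,Y)\}$, where $g.X\neq X$. Its faces of codimension two are called \textbf{ridges}.
\end{defn}

\begin{defn}
The domain $D=DS(X,\Gamma_0)$ is \textbf{exact} if each facet $F$ is assigned an element $g_F\in\Gamma_0$, its \textbf{facet pairing}, such that $F\subset\Bis(X,g_F.X)$, the set $F'=g_F^{-1}.F$ is a facet of $D$, and $g_{F'}=g_F^{-1}$.

The relations $Y\sim g_F^{-1}.Y$, for $Y\in F$, generate an equivalence relation on $D$. The class $[Y]$ is the \textbf{cycle} of $Y$, and $M=D/\!\sim$ is the \textbf{quotient space}. Its path metric is
\[
d_M([Y],[Z])=\inf\sum_{i=1}^m \mathrm{length}(c_i),
\]
where $c_1,\dots,c_m$ are paths in $D$, the first starts in $[Y]$, the last ends in $[Z]$, and the end of $c_i$ is equivalent to the start of $c_{i+1}$.
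\end{defn}

In general $d_M$ is only a pseudometric. Our statements about it also hold for the associated metric space.

\begin{defn}\label{def:tiling}
An exact domain satisfies the \textbf{tiling condition at a ridge} $R$ if, for each $Y$ in the relative interior of $R$, the cycle $[Y]$ is finite and the sum $\theta[Y]$ of the Riemannian dihedral angles of $D$ at its points equals $2\pi/k$ for some $k\in\mathbb{N}$. It satisfies the \textbf{tiling condition} if this holds at every ridge.
\end{defn}

This is the ridge-cycle form of the requirement that $M$ be an $\X_n$-orbifold; see \cite[Section 2.1]{Du2}. We quote the following conjecture as it is formulated there.

\begin{conj}[Kapovich \cite{Ka23}]\label{conj}
If an exact, finitely-sided Dirichlet-Selberg domain in $\X_n$ satisfies the tiling condition, then its quotient space is complete. Consequently, it is a fundamental domain for the group generated by its facet pairings.
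\end{conj}

For $n=2$ this is the hyperbolic case. The closest earlier result in higher rank is the main theorem of \cite{Du2}, obtained by extending Busemann functions and horoballs to the Satake boundary.

\begin{thm}[Du \cite{Du2}]\label{thm:du}
Conjecture \ref{conj} holds if $n=3$ and the domain has finite volume.
\end{thm}

\subsection{The Main Results}
Our first theorem proves the conjecture. For completeness it requires exactness only. Thus it also covers domains with infinitely many facets, which occur even for Anosov subgroups \cite{DR}.

\begin{thm}\label{thm:A}
Let $n\geq2$, and let $D=DS(X,\Gamma_0)\subset\X_n$ be exact. Then
\begin{equation}\label{eq:main}
d(X,Y)\leq (n-1)\,d_M([X],[Y])+\sqrt{n(n-1)}\,\log n\qquad\text{for all }Y\in D.
\end{equation}
Closed bounded subsets of $M$ are compact, and $M$ is complete.

If $D$ also satisfies the tiling condition, then its facet pairings generate a discrete group $\Gamma$, the set $D=DS(X,\Gamma)$ is a fundamental domain for $\Gamma$, and $M$ is isometric to $\Gamma\backslash\X_n$.
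\end{thm}

The proof of completeness is short and uses no compactification. The function $\log\s(X,\cdot)$ is itself preserved by the facet pairings, and it descends to a proper Lipschitz function on $M$.

Most of the paper addresses the remaining hypothesis, the tiling condition. Write $\Gamma_0^{(2)}$ for the set of products of at most two elements of $\Gamma_0$, including the identity.

\begin{defn}\label{def:generic}
A center $X$ is \textbf{generic} for $\Gamma_0$ if, for each finite set $A\subset\Gamma_0^{(2)}$, the function $Z\mapsto\dim\spn\{(g.Z)^{-1}\mid g\in A\}$ on $\X_n$ attains its maximum at $X$.
\end{defn}

If $\Gamma_0$ is finite, the non-generic centers form a proper algebraic subset of $\X_n$. For a countable group, discrete or not, almost every center is therefore generic for all of its discrete subsets at once.

\begin{thm}\label{thm:B}
Let $n\geq3$, let $X$ be generic for $\Gamma_0$, and let $D=DS(X,\Gamma_0)$ be exact. Suppose that the tiling condition fails at a ridge $R=F_1\cap F_2$. Then both of the following hold:
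\begin{enumerate}
\item The ridge is an entire plane, that is, $R=\spn(R)\cap\X_n$.
\item The matrices $I$, $g_{F_1}^{-1}$ and $g_{F_2}^{-1}$ are linearly dependent.
\end{enumerate}
Hence, if no ridge has both properties, all conclusions of Theorem \ref{thm:A} follow from exactness alone.
\end{thm}

In the finite-volume setting of Theorem \ref{thm:du} there are no such ridges.

\begin{cor}\label{cor:C}
Let $n\geq3$, let $\Gamma_0$ be finite, and let $X$ be generic for $\Gamma_0$. Suppose that $D=DS(X,\Gamma_0)$ has finite volume. If $D$ is exact, then it satisfies the tiling condition, its quotient is complete, and its facet pairings generate a lattice $\Gamma$ with $D=DS(X,\Gamma)$.

In particular, these conclusions hold if $\Gamma_0=\Gamma_0^{-1}$ and $D=DS(X,\Gamma_0^{(2)})$.
\end{cor}

Thus the completeness test can always be deleted from Poincar\'e's Algorithm. For $n\geq 3$ and a generic center, the angle test is needed only at the ridges described in Theorem \ref{thm:B}.

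Generic centers were studied for hyperbolic Dirichlet domains by J{\o}rgensen and Marden \cite{JM}, D\'iaz and Ushijima \cite{DU}, and Kapovich \cite{Ka13}. These authors start from a discrete group and ask whether its tiling is simple. We borrow their idea that a coincidence of bisectors at a generic center forces an algebraic identity. Here it is used to prove discreteness.

\subsection{Organization of the Paper}
Section \ref{sec:2} collects basic facts on the Selberg invariant and on faces. Section \ref{sec:3} describes the translates of $D$ around a face and proves the form of Poincar\'e's theorem that we need. Section \ref{sec:4} contains the linear algebra behind Theorem \ref{thm:B}. The main results are proved in Section \ref{sec:5}. Section \ref{sec:6} gives two exact domains that fail the tiling condition, and Section \ref{sec:7} states what remains open.

\section{Preliminaries for the Symmetric Space \texorpdfstring{$\X_n$}{Xn}}\label{sec:2}
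\subsection{Growth of the Selberg Invariant}
The first assertion below is the analog, for an interior point, of Du's Lipschitz estimate for Busemann-Selberg functions \cite[Section 3.1]{Du2}.

\begin{lem}\label{lem:growth}
Fix $X\in\X_n$, and let $f(Y)=\log\s(X,Y)$.
\begin{enumerate}
\item The function $f$ is $\sqrt{(n-1)/n}$-Lipschitz.
\item We have $d(X,Y)\leq\sqrt{n(n-1)}\,f(Y)$. In particular, the sublevel sets of $f$ are compact.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $A\in T_Y\X_n$, put $B=Y^{-1/2}AY^{-1/2}$ and $P=Y^{1/2}X^{-1}Y^{1/2}>0$. Then $\tr B=0$ and $\tr B^2=\|A\|_Y^2$. The number $df(A)=\tr(PB)/\tr P$ is a convex combination of the eigenvalues of $B$. Each eigenvalue $b$ is minus the sum of the others, so $b^2\leq(n-1)(\tr B^2-b^2)$. Hence $b^2\leq\frac{n-1}{n}\|A\|_Y^2$.

(2) Let $\lambda_1\geq\dots\geq\lambda_n$ be the logarithms of the eigenvalues of $X^{-1}Y$. Their sum is zero, and $0\leq\lambda_1\leq f(Y)$. The numbers $\mu_i=\lambda_1-\lambda_i$ are non-negative with sum $n\lambda_1$. Therefore
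\[
d(X,Y)^2=\sum\lambda_i^2=\sum\mu_i^2-n\lambda_1^2\leq n(n-1)\lambda_1^2.\qedhere
\]
\end{proof}

\subsection{Faces and Transverse Cones}
Let $D=DS(X,\Gamma_0)$. For $\gamma\in G$, set
\[
Q_\gamma=(\gamma.X)^{-1}=\gamma^{-\T}X^{-1}\gamma^{-1},\qquad \ell_\gamma(Y)=\tr(Q_\gamma Y).
\]
Thus $\ell_\gamma$ is a linear function on $\Sym$ extending $\s(\gamma.X,\cdot)$, and
\begin{equation}\label{eq:equiv}
\ell_{\gamma\delta}(Y)=\ell_\delta(\gamma^{-1}.Y).
\end{equation}
By Lemma \ref{lem:growth}(2) and properness of the action, $\ell_\gamma\to\infty$ uniformly on compact subsets of $\X_n$ as $\gamma\to\infty$ in $G$. So the bisectors defining $D$ form a locally finite family, and a compact set meets only finitely many faces. The center lies in the interior of $D$, since $\s(Z,X)>n=\s(X,X)$ for $Z\neq X$.

Assume from now on that $D$ is exact. Let $S$ be its set of facet pairings and $\Gamma=\langle S\rangle$. This group is countable, but it is not assumed to be discrete. The facets of $D$ are the distinct sets $F_g=D\cap\Bis(X,g.X)$ with $g\in S$. We have $S=S^{-1}$, $g.F_{g^{-1}}=F_g$, and
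\begin{equation}\label{eq:cell}
\gamma.D=\{Y\in\X_n\mid \ell_\gamma(Y)\leq\ell_{\gamma g}(Y)\text{ for all }g\in S\}.
\end{equation}
In particular, $\gamma.F_g$ is a facet of both $\gamma.D$ and $\gamma g.D$, and these polyhedra lie on opposite sides of it.

Let $E$ be a face of $\gamma.D$ of codimension $k$. The space $V_E=\Sym/\spn(E)$ has dimension $k$. The \textbf{transverse cone} $C_\gamma(E)\subset V_E$ is the image of the cone $\R_{\geq0}\cdot(\gamma.D)$. As for any locally finite convex polyhedron, it is a pointed polyhedral cone, defined by those inequalities \eqref{eq:cell} for which $E\subset\gamma.F_g$. Its faces correspond bijectively to the faces of $\gamma.D$ containing $E$. Near a relative interior point of $E$, the polyhedron $\gamma.D$ agrees with the preimage of $C_\gamma(E)$.

\section{Clusters and Regular Faces}\label{sec:3}
\subsection{The Cluster of a Face}
The translates of $D$ may overlap. We therefore keep track only of those that can be reached by crossing facets through a given face.

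\begin{defn}
Let $E$ be a face of $\gamma.D$, where $\gamma\in\Gamma$. Consider the graph whose vertices are the $\delta\in\Gamma$ such that $E$ is a face of $\delta.D$, with an edge from $\delta$ to $\delta g$ whenever $g\in S$ and $E\subset\delta.F_g$. The \textbf{cluster} $\N(E,\gamma)$ is the connected component of $\gamma$. For a face of $D$ we write $\N(E)=\N(E,1)$, and
\[
H_E=\{h\in\Gamma\mid h.E=E,\ h\N(E)=\N(E)\}.
\]
\end{defn}

Note that $h\N(E,\gamma)=\N(h.E,h\gamma)$ for $h\in\Gamma$. It thus suffices to study faces of $D$.

\begin{lem}\label{lem:cluster}
Let $E$ be a face of $D$ of codimension $k$.
\begin{enumerate}
\item The functions $\ell_\gamma$, $\gamma\in\N(E)$, agree on $\spn(E)$. In particular, the corresponding matrices $Q_\gamma$ span a space of dimension at most $k+1$.
\item Two elements $\gamma,\delta\in\N(E)$ lie in the same $H_E$-orbit if and only if $\gamma^{-1}.E=\delta^{-1}.E$.
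\item The group $H_E$ has compact closure in $G$, and has finitely many orbits on $\N(E)$.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (1) holds because $\ell_\delta=\ell_{\delta g}$ on $\delta.F_g$ and the cluster is connected. For (2), if $\gamma^{-1}.E=\delta^{-1}.E$, then $\delta\gamma^{-1}$ preserves $E$ and maps $\N(E,\gamma)=\N(E)$ to $\N(E,\delta)=\N(E)$. The converse is clear.

For (3), fix $Y\in E$. By (1) and \eqref{eq:equiv}, the points $\gamma^{-1}.Y$ with $\gamma\in\N(E)$ lie in one level set of $\s(X,\cdot)$, which is compact. Hence $\N(E)$, and its subset $H_E$, are relatively compact in $G$. The faces $\gamma^{-1}.E$ of $D$ all meet this level set, so there are finitely many of them.
\end{proof}

\begin{defn}
Let $\widetilde V_E$ be obtained from the disjoint union of the cones $C_\delta(E)$, $\delta\in\N(E,\gamma)$, by gluing the two cones at the ends of each edge along their common facet. Let $p_E\colon\widetilde V_E\to V_E$ be the map that restricts to the inclusion on each cone. The face $E$ of $\gamma.D$ is \textbf{regular} if its cluster is finite and $p_E$ is bijective.
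\end{defn}

Faces of codimension zero or one are always regular.

\subsection{Regular Ridges}\label{sub:ridges}
A ridge $R$ of $D$ lies in exactly two facets. Its cluster is therefore a bi-infinite path or a circuit of length at least three. Enumerate it consecutively as $(\gamma_i)_{i\in\mathbb{Z}}$ with $\gamma_0=1$, periodically in the second case.

The cones $C_i=C_{\gamma_i}(R)$ are sectors of angle less than $\pi$ in the plane $V_R$. Consecutive sectors lie on opposite sides of a common ray, so they turn around the origin in a fixed direction. If the cluster is finite, their total angle is a positive multiple of $2\pi$, and $R$ is regular exactly when it equals $2\pi$. In particular,
\begin{equation}\label{eq:five}
|\N(R)|\leq4\quad\Longrightarrow\quad R\text{ is regular.}
\end{equation}

\begin{lem}\label{lem:ridge}
The tiling condition holds at $R$ if and only if $R$ is regular.
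\end{lem}
\begin{proof}
Let $Y$ be a relative interior point of $R$, and identify $V_R$ with the Riemannian normal plane of $R$ at $Y$. The angle of $C_i$ is then the dihedral angle of $D$ at $\gamma_i^{-1}.Y$, and these points make up $[Y]$. Let $H$ be the stabilizer of $Y$ in $H_R$. It acts freely on $\N(R)$. By Lemma \ref{lem:cluster}(2), its orbits correspond bijectively to the points of $[Y]$. If $R$ is regular, it follows that $[Y]$ is finite and $\theta[Y]=2\pi/|H|$.

Conversely, assume the tiling condition at $R$. Since $\Gamma$ is countable and acts linearly, we can choose $Y$ so that each element of $\Gamma$ fixing $Y$ fixes $R$ pointwise. The elements of $H$ preserve orientation and are determined by their differentials at $Y$. So $H$ acts faithfully on $V_R$ by rotations, and it acts on $(\gamma_i)$ by shifts of the index. It has $m=|[Y]|$ orbits, and is therefore generated by the shift by $m$. This generator is the rotation through $\theta[Y]=2\pi/k$. Thus $|H|=k$, the cluster has $km$ elements, and the total angle is $2\pi$.
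\end{proof}

\subsection{From Ridges to Tilings}
The next proposition is a version of Poincar\'e's theorem. Its proof follows the classical induction on codimension \cite{EP,Ra}. We give the details because the faces are not totally geodesic and may be infinite in number.

\begin{prop}\label{prop:poincare}
For an exact domain $D$, the following are equivalent:
\begin{enumerate}[(a)]
\item $D$ satisfies the tiling condition.
\item Every ridge of $D$ is regular.
\item $\Gamma$ is discrete, the stabilizer of $X$ in $\Gamma$ is trivial, and $D=DS(X,\Gamma)$.
\end{enumerate}
In this case $D$ is a fundamental domain for $\Gamma$, and $M$ is isometric to $\Gamma\backslash\X_n$.
\end{prop}
\begin{proof}
Lemma \ref{lem:ridge} shows that (a) and (b) are equivalent. If (c) holds, the translates of $D$ form a locally finite family with disjoint interiors, which gives (b).

Assume (b). We will twice use the fact that a local isometry from a complete connected Riemannian manifold to a connected one of the same dimension is a covering map \cite[Chapter IV, Theorem 4.6]{KN}.

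\textbf{Step (1): Charts.} Let $\widetilde M$ be the disjoint union of the polyhedra $\gamma.D$, $\gamma\in\Gamma$, with $\gamma.D$ glued to $\gamma g.D$ along $\gamma.F_g$ for all $g\in S$. This space is connected. The group $\Gamma$ acts on it with quotient $M$, and the natural map $p\colon\widetilde M\to\X_n$ is equivariant.

Let $Y$ lie in the relative interior of a regular face $E$ of $\gamma.D$. The copies of $Y$ glued to this one are indexed by the finite set $\N(E,\gamma)$. Choose an open ball $B$ about $Y$ that, for each $\delta\in\N(E,\gamma)$, meets only those facets of $\delta.D$ which contain $E$. The union of the copies of $\delta.D\cap B$ is open and saturated, so it defines an open set $U\subset\widetilde M$. The pieces of $U$ and their gluings are the pullbacks of those of $\widetilde V_E$ under $B\to V_E$. Since $p_E$ is bijective, so is $p\colon U\to B$. The inverse is continuous on each of finitely many closed pieces, hence continuous. Distinct points over $Y$ have disjoint clusters, so such neighborhoods of them are disjoint.

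The same argument applies to $\widetilde V_E$ at a nonzero point, with $E$ replaced by the larger face $E'$ determined by that point and with the projection $V_E\to V_{E'}$. Hence, if all faces of smaller codimension than $E$ are regular, then $\widetilde V_E\setminus\{0\}$ is Hausdorff and $p_E$ is a local homeomorphism on it.

\textbf{Step (2): All faces are regular.} Let $E$ be a face of $D$ of codimension $k\geq3$, and assume regularity in smaller codimension. By Lemma \ref{lem:cluster}(3), $H_E$ preserves an inner product on $V_E$. Let $\Sigma\subset V_E$ be the unit sphere, and $L=p_E^{-1}(\Sigma)$. By Step (1), $L$ is a manifold, and we give it the pulled-back round metric. It is connected, since the cluster is connected. The group $H_E$ acts on $L$ by isometries, with finitely many orbits of compact cells. Thus $L$ is complete, and it covers $\Sigma$.

As $\Sigma$ is simply connected, $p_E$ is bijective. The cells of $L$ have disjoint interiors and fall into finitely many congruence classes, each of positive volume. So the cluster is finite, and $E$ is regular.

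\textbf{Step (3): The global tiling.} Now $\widetilde M$ is a manifold, and we pull back the metric of $\X_n$ to it. Define $\widetilde f$ on $\widetilde M$ to be $\log\ell_\gamma$ on $\gamma.D$. It is well defined by Lemma \ref{lem:cluster}(1), and $\Gamma$-invariant by \eqref{eq:equiv}. On each chart it is a continuous selection from finitely many $1$-Lipschitz functions, so it is $1$-Lipschitz.

By Lemma \ref{lem:growth}(2), each sublevel set of $\widetilde f$ is the $\Gamma$-orbit of a compact set. Hence there is an $\epsilon>0$ such that all closed $\epsilon$-balls centered in that sublevel set are compact. A Cauchy sequence stays in a sublevel set, so it converges. Thus $\widetilde M$ is complete, and $p$ is a covering. Since $\X_n$ is simply connected, $p$ is an isometry.

The translates of $D$ therefore form a locally finite tiling. Since $X$ is interior to $D$, the group $\Gamma$ is discrete and $X$ has trivial stabilizer. Clearly $DS(X,\Gamma)\subset DS(X,S)=D$. Conversely, let $Y$ be interior to $D$, and choose $\gamma\in\Gamma$ minimizing $\ell_\gamma(Y)$. Then $\gamma^{-1}.Y\in DS(X,\Gamma)\subset D$, which forces $\gamma=1$. Taking closures proves (c).

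Finally, $p$ induces a $1$-Lipschitz bijection $M\to\Gamma\backslash\X_n$. A geodesic segment of $\X_n$ is analytic, so it splits into finitely many arcs, each lying in one tile. Translating these arcs into $D$ shows that the inverse is also $1$-Lipschitz.
\end{proof}

\section{Preliminary Lemmas for the Tiling Theorem}\label{sec:4}
By \eqref{eq:five} and Lemma \ref{lem:cluster}(1), an irregular ridge gives five matrices $Q_\gamma$ in a space of dimension three. This section determines when such a coincidence can hold for all centers.

The first lemma is a special case of the description of three locally linearly dependent operators; compare Bre\v{s}ar and \v{S}emrl \cite{BS}. We give a direct proof.

\begin{lem}\label{lem:lld}
Let $T$ and $K$ be real $n\times n$ matrices, with $\rank(T-cI)\geq2$ for all $c\in\mathbb{C}$. If $v\wedge Tv\wedge Kv=0$ for all $v\in\R^n$, then $K\in\spn(I,T)$.
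\end{lem}
\begin{proof}
The identity extends to $\mathbb{C}^n$. Outside the eigenspaces of $T$, we have $Kv=a(v)v+b(v)Tv$ for unique functions $a$ and $b$. They are holomorphic and homogeneous of degree zero. The eigenspaces have codimension at least two, so $a$ and $b$ extend holomorphically to $\mathbb{C}^n$. By homogeneity they are constant. Evaluating at a real vector shows that the constants are real.
\end{proof}

\begin{lem}\label{lem:key}
Let $n\geq3$, and let $h_1,\dots,h_5\in SL(n,\R)$ be pairwise non-proportional. Assume that:
\begin{enumerate}[(i)]
\item For every $Q\in\Sym$, the matrices $h_iQh_i^\T$ span a space of dimension at most $3$.
\item For some $Q_0>0$ and $Y>0$, the five numbers $\tr(h_iQ_0h_i^\T Y)$ are equal.
\end{enumerate}
Then the following hold:
\begin{enumerate}
\item The space $\mathcal{L}=\spn(h_1,\dots,h_5)$ has dimension $2$.
\item Let $h_6,h_7\in SL(n,\R)\setminus\mathcal{L}$. If, for every $Q\in\Sym$, the seven matrices $h_iQh_i^\T$ span a space of dimension at most $4$, then $h_6$ and $h_7$ are proportional.
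\end{enumerate}
\end{lem}
\begin{proof}
After multiplying all $h_i$ on the left by $h_1^{-1}$ and replacing $Y$ by $h_1^\T Yh_1$, we may assume that $h_1=I$. Write $T=h_2$.

\textbf{Step (1): Rank-one matrices.} For $v$ in a non-empty Zariski open set, the five vectors $w_i=h_iv$ are pairwise non-proportional. Suppose that three of them are linearly independent. In a basis extending these three, the corresponding matrices $w_iw_i^\T$ span a space of diagonal matrices, whose only rank-one elements are multiples of the three. A fourth matrix $w_jw_j^\T$ is then outside this space. This contradicts (i) for $Q=vv^\T$. Consequently,
\begin{equation}\label{eq:wedge}
v\wedge Tv\wedge h_iv=0\qquad\text{for all }v\in\R^n,\ i\leq5.
\end{equation}

\textbf{Step (2): $T$ satisfies the hypothesis of Lemma \ref{lem:lld}.} Suppose not. Since $T$ is not scalar, $\rank(T-cI)=1$ for some $c$. The number $c$ is real, since otherwise $c$ and $\bar c$ would both have multiplicity at least $n-1>n/2$. Let $u$ span the image of $T-cI$, and let $\pi\colon\R^n\to\R^n/\R u$ be the projection.

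By \eqref{eq:wedge}, $\pi h_iv\wedge\pi v=0$ for a dense set of $v$, hence for all $v$. Since $\pi$ has rank at least two, it follows that $\pi h_i=c_i\pi$ for a constant $c_i\neq0$. Thus
\[
h_i=c_i(I+u\psi_i),
\]
where the $\psi_i$ are distinct linear forms (row vectors) and $\psi_1=0$.

We claim that the $\psi_i$ are all proportional. Write $a\odot b=ab^\T+ba^\T$. For vectors $v$ and $v'$, put $x_i=\psi_i(v)$ and $y_i=\psi_i(v')$. Then
\[
c_i^{-2}\,h_i(v\odot v')h_i^\T=v\odot v'+x_i\,u\odot v'+y_i\,v\odot u+x_iy_i\,u\odot u.
\]
The four matrices on the right are linearly independent whenever $u,v,v'$ are. Since $x_1=y_1=0$, assumption (i) gives
\[
\det\begin{pmatrix}x_i&y_i&x_iy_i\\x_j&y_j&x_jy_j\\x_k&y_k&x_ky_k\end{pmatrix}=0
\qquad\text{for distinct }i,j,k\in\{2,3,4,5\}.
\]
As $n\geq3$, this holds for a dense set of pairs $(v,v')$, hence for all pairs. For $v\in\ker\psi_i$ it reads $x_jx_k\,y_i(y_j-y_k)=0$. We can choose $v'$ with $y_i(y_j-y_k)\neq0$, so the product of $\psi_j$ and $\psi_k$ vanishes on $\ker\psi_i$. Therefore $\psi_i$ is proportional to $\psi_j$ or to $\psi_k$. Exchanging $i$ and $j$, we see that $\psi_j$ is proportional to $\psi_i$ or to $\psi_k$. In every case $\psi_i$ and $\psi_j$ are proportional, as claimed.

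Write $\psi_i=t_i\psi$, with five distinct real numbers $t_i$. The equation $\det h_i=1$ says that $c_i^n(1+t_i\psi(u))=1$. Consider
\[
q(t)=\tr\bigl((I+tu\psi)Q_0(I+tu\psi)^\T Y\bigr),
\]
a quadratic polynomial with leading coefficient $(\psi Q_0\psi^\T)(u^\T Yu)>0$. Let $\kappa>0$ be the common value in (ii). Then $q(t_i)=\kappa c_i^{-2}$, so every $t_i$ is a zero of
\[
t\longmapsto q(t)-\kappa\,|1+t\psi(u)|^{2/n}.
\]
The set where $1+t\psi(u)\neq0$ consists of at most two intervals, and this function is strictly convex on each. It therefore has at most four zeros there, a contradiction.

\textbf{Step (3): Conclusion.} Lemma \ref{lem:lld} and \eqref{eq:wedge} give $\mathcal{L}=\spn(I,T)$, which proves (1).

For (2), suppose that $h_6$ and $h_7$ are not proportional. By Lemma \ref{lem:lld}, neither $v\wedge Tv\wedge h_6v$ nor $v\wedge Tv\wedge h_7v$ vanishes identically. So we can choose $v$ such that the seven vectors $w_i=h_iv$ are pairwise non-proportional, and $w_6,w_7$ lie outside the plane $\mathcal{L}v$. Choose a linear form $\xi$ that vanishes on $\mathcal{L}v$ but on neither $w_6$ nor $w_7$. Suppose that
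\[
\sum_{i\in\{1,2,3,6,7\}}a_i\,w_iw_i^\T=0.
\]
Applying $\xi$ gives $a_6\xi(w_6)w_6+a_7\xi(w_7)w_7=0$, so $a_6=a_7=0$. Since $w_1,w_2,w_3$ are pairwise non-proportional, $a_1=a_2=a_3=0$ as well. For $Q=vv^\T$ the span thus has dimension at least five, contrary to the hypothesis.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:5}
\subsection{Part I: Completeness}
\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $f=\log\s(X,\cdot)$. If $Y\in F_g$, then
\[
\s(X,g^{-1}.Y)=\s(g.X,Y)=\s(X,Y).
\]
So $f$ is constant on cycles. Applying Lemma \ref{lem:growth}(1) to each path in the definition of $d_M$, and using $f(X)=\log n$, we obtain
\[
f(Y)\leq\log n+\sqrt{\tfrac{n-1}{n}}\;d_M([X],[Y])\qquad\text{for all }Y\in D.
\]
Together with Lemma \ref{lem:growth}(2), this gives \eqref{eq:main}.

The projection $D\to(M,d_M)$ is continuous, because nearby points of $D$ are joined by a short projective segment in $D$. By \eqref{eq:main}, the preimage of a closed bounded subset of $M$ is closed and bounded in $\X_n$. It is therefore compact, and so is the subset itself. In particular, every Cauchy sequence in $M$ converges.

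The last assertion of the theorem is contained in Proposition \ref{prop:poincare}.
\end{proof}

\subsection{Part II: Tiling for Generic Centers}
The idea is that, at a boundary face of an irregular ridge, all the cells around the ridge must be adjacent to a single further cell. The convexity of that cell prevents them from winding more than once.

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:ridge}, the ridge $R$ is not regular. Let $(\gamma_i)$ and $(C_i)$ be as in Subsection \ref{sub:ridges}. By \eqref{eq:five}, any five consecutive elements $\gamma_i$ are distinct.

We use genericity in the following form. Suppose that $A\subset\Gamma_0^{(2)}$ is finite and that the matrices $Q_\gamma$, $\gamma\in A$, span a space of dimension at most $r$. Then
\begin{equation}\label{eq:generic}
\dim\spn\{\gamma^{-\T}Q\gamma^{-1}\mid\gamma\in A\}\leq r\qquad\text{for all }Q\in\Sym.
\end{equation}
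Indeed, this holds for all $Q>0$ by Definition \ref{def:generic} and scaling, and it is a polynomial condition on $Q$.

\textbf{Step (1): Five consecutive cells.} The elements $\gamma_{-2},\dots,\gamma_2$ belong to $\Gamma_0^{(2)}$. Let $h_1,\dots,h_5$ be the inverse transposes of their lifts to $SL(n,\R)$. These matrices are pairwise non-proportional. By Lemma \ref{lem:cluster}(1) and \eqref{eq:generic}, they satisfy the hypotheses of Lemma \ref{lem:key}, with $Q_0=X^{-1}$ and any $Y\in R$. Hence they span a space $\mathcal{L}$ of dimension two. Since $\gamma_0=1$ and $\{\gamma_1,\gamma_{-1}\}=\{g_{F_1},g_{F_2}\}$, this proves assertion (2).

\textbf{Step (2): A common neighbor.} Suppose that assertion (1) fails. Then $R$ has non-empty relative boundary, so it contains a face $E$ of codimension three. This is a face of every $\gamma_i.D$, and $\N(R)\subset\N(E)$. Put
\[
\Delta_i=\{\gamma_ig\mid g\in S,\ E\subset\gamma_i.F_g,\ R\not\subset\gamma_i.F_g\}\subset\N(E).
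\]
At least three facets of $\gamma_i.D$ contain $E$, and only two contain $R$. So $\Delta_i\neq\varnothing$.

Let $\delta\in\Delta_0$ and $\delta'\in\Delta_1$. Both belong to $\Gamma_0^{(2)}$. Let $h_6$ and $h_7$ be the inverse transposes of their lifts. We check that $h_6,h_7\notin\mathcal{L}$.

The matrices $hX^{-1}h^\T$, $h\in\mathcal{L}$, span a space of dimension at most three. This space contains $Q_{\gamma_{-1}}$, $Q_{\gamma_0}$ and $Q_{\gamma_1}$. These three are linearly independent, because the functions $\ell_{\gamma_{\pm1}}-\ell_{\gamma_0}$ define distinct hyperplanes through $R$, whereas $\ell_{\gamma_0}>0$ on $R$. If $h_6\in\mathcal{L}$, then $Q_\delta$ is a linear combination of them, so $\ell_\delta=c\,\ell_{\gamma_0}$ on $R$ for a constant $c$. Restricting to $E$ gives $c=1$. Then $R$ lies in the facet shared by $\gamma_0.D$ and $\delta.D$, contrary to the definition of $\Delta_0$. Since $\ell_{\gamma_0}=\ell_{\gamma_1}$ on $R$, the same reasoning excludes $h_7\in\mathcal{L}$.

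All seven elements lie in $\N(E)$. By Lemma \ref{lem:cluster}(1), condition \eqref{eq:generic} holds for them with $r=4$. Lemma \ref{lem:key}(2) now gives $\delta=\delta'$. Thus $\Delta_0$ and $\Delta_1$ are the same one-element set.

For each $i$, the same argument applies to the irregular ridge $\gamma_i^{-1}.R$ of $D$ and its face $\gamma_i^{-1}.E$. It gives $\Delta_i=\Delta_{i+1}$. Hence
\[
\Delta_i=\{\delta\}\qquad\text{for all }i\in\mathbb{Z}.
\]

\textbf{Step (3): The sectors do not overlap.} Write $\gamma_i=\delta g_i$ with $g_i\in S$, and let $B_i=\delta.F_{g_i}$. This is the facet shared by $\delta.D$ and $\gamma_i.D$. Distinct elements $\gamma_i$ give distinct facets of $\delta.D$ containing $E$. So $\N(R)$ is finite, and its elements have distinct functions $\ell_{\gamma_i}$. By \eqref{eq:cell} applied to $\delta.D$,
\begin{equation}\label{eq:min}
\ell_{\gamma_i}=\ell_\delta\leq\ell_{\gamma_j}\quad\text{on }B_i,\qquad\text{for all }i,j.
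\end{equation}

The three-dimensional cone $C_{\gamma_i}(E)$ has exactly three facets. It is therefore generated by the ray corresponding to $R$ and the opposite facet, which corresponds to $B_i$. The projection $V_E\to V_R$ kills that ray and maps $C_{\gamma_i}(E)$ onto $C_i$. So $C_i$ is the image of $\R_{\geq0}\cdot B_i$.

The function $\ell_{\gamma_j}-\ell_{\gamma_i}$ descends to $V_R$. By \eqref{eq:min}, it is non-negative on $C_i$ and non-positive on $C_j$. It is nonzero if $\gamma_i\neq\gamma_j$. Hence the finitely many sectors have disjoint interiors, and their total angle is $2\pi$. This makes $R$ regular, a contradiction.
\end{proof}

\subsection{Part III: Domains of Finite Volume}
\begin{lem}\label{lem:volume}
If $n\geq3$, no ridge of a finitely-sided Dirichlet-Selberg domain of finite volume is an entire plane.
\end{lem}
\begin{proof}
Let $\mathbf{D}\subset\Sym$ be the polyhedral cone defined by the facet inequalities, and let $\mathcal{P}$ be the cone of positive semi-definite matrices. We first recall why $\mathbf{D}\subset\mathcal{P}$; compare \cite[Appendix B]{Du2}. Otherwise the interior of $\mathbf{D}$ meets $\partial\mathcal{P}$, so it contains a semi-definite matrix of rank $n-1$. In the chart $\tr Y=1$, the invariant volume has density proportional to $(\det Y)^{-(n+1)/2}$. This is not integrable near such a matrix.

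Suppose that a ridge $R$ is an entire plane, and put $W=\spn(R)$. Then $W\cap\mathcal{P}=W\cap\mathbf{D}$ is a pointed polyhedral cone of dimension $m=n(n+1)/2-2$. It has at least $m$ facets, and the determinant vanishes on each of them. So the nonzero polynomial $\det|_W$, of degree $n$, has $m$ non-proportional linear factors. This is impossible, since $m>n$ for $n\geq3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Lemma \ref{lem:volume} and Theorem \ref{thm:B} give the tiling condition. Theorem \ref{thm:A} then gives the other conclusions, the group being a lattice because $D$ has finite volume.

For the last assertion, assume that $\Gamma_0=\Gamma_0^{-1}$ and $D=DS(X,\Gamma_0^{(2)})$. We show that $D$ is exact. If a facet $F$ lies in both $\Bis(X,g.X)$ and $\Bis(X,g'.X)$, with $g,g'\in\Gamma_0$, then $Q_1$, $Q_g$ and $Q_{g'}$ are collinear. Since $\log\det$ is strictly concave, $Q_g=Q_{g'}$, and genericity gives $g=g'$. So $F$ determines a unique element $g=g_F$. For $Y\in F$ and $h\in\Gamma_0$,
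\[
\ell_h(g^{-1}.Y)=\ell_{gh}(Y)\geq\ell_1(Y)=\ell_g(Y)=\ell_1(g^{-1}.Y),
\]
with equality for $h=g^{-1}$. Hence $g^{-1}.F$ is contained in $F'=D\cap\Bis(X,g^{-1}.X)$, which is therefore a facet. By symmetry $g.F'\subset F$, and exactness follows.
\end{proof}

\section{Examples of Exact Domains without Tiling}\label{sec:6}
The first example shows that the exceptional ridges of Theorem \ref{thm:B} occur for every even $n$.

\begin{exm}\label{exm:wedge}
Let $n$ be even, let $J\in SO(n)$ satisfy $J^2=-I$, and put $g_t=(\cos t)I+(\sin t)J$. Let $X$ be any center that does not commute with $J$. Write $X^{-1}=Q_++Q_-$, where $Q_+$ commutes with $J$ and $Q_-\neq0$ anticommutes with $J$. The matrices $Q_-$ and $JQ_-$ are symmetric, traceless and linearly independent. With $z(Y)=\tr(Q_-Y)+i\tr(JQ_-Y)$, we have
\[
\ell_{g_t}(Y)=\tr(Q_+Y)+\mathrm{Re}\bigl(e^{-2it}z(Y)\bigr),\qquad z(g_t.Y)=e^{2it}z(Y).
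\]
For $0<\theta<\pi/2$, it follows that
\[
DS(X,\{g_\theta,g_{-\theta}\})=\{Y\in\X_n\mid -z(Y)=re^{i\varphi},\ r\geq0,\ |\varphi|\leq\theta\}.
\]
This wedge is exact, and its ridge is the entire plane $z=0$, which passes through $I$. If $\theta/\pi$ is irrational, then $\langle g_\theta\rangle$ is not discrete. By Proposition \ref{prop:poincare}, the tiling condition then fails for all such centers, including the generic ones.
\end{exm}

The second example shows that genericity cannot be omitted from Theorem \ref{thm:B} or Corollary \ref{cor:C}. We take the finite-volume simplex of \cite[Example 6.1]{Du2} and pair its facets differently, using the moves of Selling's reduction of ternary forms (see \cite{CS}).

\begin{exm}\label{exm:simplex}
Let $v_0,\dots,v_3\in\R^3$ be the vectors $\frac12(\pm1,\pm1,\pm1)$ with an even number of minus signs. Then $\sum v_i=0$ and $\sum v_iv_i^\T=I$. Put $p_{ij}(Y)=-v_i^\T Yv_j$. For $i<j$ and $\{i,j,k,l\}=\{0,1,2,3\}$, define an involution $r_{ij}$ of determinant $-1$ by
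\[
v_i\mapsto-v_i,\quad v_j\mapsto v_j,\quad v_k\mapsto v_k+v_i,\quad v_l\mapsto v_l+v_i.
\]
Let $\Gamma_0$ consist of the six involutions $g_{ij}=-r_{ij}^\T\in SL(3,\R)$, and take $X=I$. Then $\ell_{g_{ij}}-\ell_1=2p_{ij}$. So $D=DS(I,\Gamma_0)$ is the simplex on which all six coordinates $p_{ij}$ are non-negative. Its vertices are the matrices $(e_a\pm e_b)(e_a\pm e_b)^\T$ with $a<b$.

On the hyperplane $p_{ij}=0$, the map $g_{ij}$ exchanges $p_{ik}$ and $p_{il}$, and fixes the other coordinates. It thus pairs the corresponding facet with itself, and $D$ is exact. However,
\[
r_{01}r_{23}r_{01}\colon\ (v_0,v_1,v_2,v_3)\mapsto(-v_2,-v_3,-v_0,-v_1).
\]
Hence $g_{01}g_{23}g_{01}$ is a nontrivial element of $\Gamma$ that fixes $I$. By Proposition \ref{prop:poincare}, the tiling condition fails.
\end{exm}

\section{Future Directions}\label{sec:7}
Theorem \ref{thm:A} answers the completeness question for all exact Dirichlet-Selberg domains. We have not resolved the following two questions about the tiling condition.
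\begin{itemize}
\item Example \ref{exm:wedge} needs a complex structure on $\R^n$. If $n$ is odd and the center is generic, does exactness imply the tiling condition also at the ridges left out by Theorem \ref{thm:B}?
\item In Example \ref{exm:simplex}, the pairings preserve the lattice spanned by the $v_i$, so they still generate a discrete group. For $n\geq3$ and an arbitrary center, do the facet pairings of an exact, finitely-sided domain of finite volume always generate a discrete group?
\end{itemize}

\end{document}
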